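\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate,algpseudocode}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cul}{\set{C}^{\mathsf{ul}}}
\newcommand{\Cdl}{\set{C}^{\mathsf{dl}}}
\newcommand{\Cc}{\set{C}^{\mathsf{dl}}_{\mathsf{c}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Ergodic uplink-downlink duality with applications to MIMO broadcast channels without receiver CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fading multi-user MIMO systems in which only the infrastructure has channel state information (CSI), as in time-division duplex networks without downlink pilots. The uplink capacity region of these systems is classical. The downlink region is unknown, and the available duality results concern rate bounds that can be arbitrarily loose. We prove that, if the transmitter knows the channel over the codeword, the downlink capacity region contains the uplink capacity region with the same total power, and exceeds it by at most $\log_2(e)/e\approx0.531$ bit per user antenna. This holds for every fading distribution with finite second moment. The constant is the best possible, and the gap vanishes at high power for channels with full column rank. If the transmitter knows only the current frame of $L$ channel uses, the additional loss is $O(\log L/L)$. For Rician fading, this loss is bounded uniformly in the power, even for $L=1$. The achievability part extends to imperfect CSI and distributed linear beamforming, where it transfers the ergodic rates of coherent uplink decoding to users with no CSI. The proof combines a two-timescale mean-square error formulation with codewords whose variance follows the fading.
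\end{abstract}

\section{Introduction}
Massive MIMO systems, both cellular and cell-free, are usually designed for time-division duplex operation \cite{marzetta,bjornson}. The infrastructure learns the channel from uplink pilots and relies on reciprocity for the downlink, while the users have no instantaneous channel state information (CSI) unless further resources are spent on training. The two directions of this system are not equally well understood. In the uplink the informed node is the receiver, and the ergodic capacity region under perfect CSI has a simple formula \cite{limits}. In the downlink the informed node is the transmitter, and no such formula is known.

If all nodes know the channel, the downlink is solved by uplink-downlink duality: under a total power constraint, the two capacity regions coincide \cite{vjg,vt,wss}. However, this duality is applied separately to each channel realization, and each user must know its resulting gain and noise level. It therefore gives no scheme for uninformed users.

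This study establishes a duality that needs no CSI at the users, and uses it to determine the downlink capacity region up to a small constant.

\subsection{Conventional approaches without receiver CSI}
The standard downlink rate expression is the \emph{hardening} bound \cite{medard,jose,bjornson}, in which each user decodes as if its effective channel were equal to its mean. It is exactly dual to the uplink \emph{use-and-then-forget} (UatF) bound \cite{bjornson}, also under distributed beamforming \cite{team,perap}. Its weakness is already visible in a scalar link with gain $h$ and power $P$. The hardening bound, optimized over all CSI-dependent precoders, and the uplink capacity are, respectively,
\begin{equation}\label{eq:jensen}
-\log\E\left[\frac{1}{1+P|h|^2}\right]\quad\text{and}\quad\E\left[\log(1+P|h|^2)\right].
\end{equation}
Their difference is unbounded in $P$, even for Rayleigh fading.

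The usual remedy is to let the users learn their effective channels, through downlink pilots \cite{interdonato}, blind estimation \cite{ngo}, or noncoherent decoding \cite{caire}. These methods rely on long coherence blocks and pay a penalty for each block. Other approaches adapt the input to the fading, for example by truncated channel inversion \cite{gv}. The work in \cite{kramer} develops refined policies and decoding metrics of this kind for a single user. For ergodic rates with coherent decoding in cell-free networks, \cite{gottsch} resorts to an approximate duality.

\subsection{Duality with CSI only at the infrastructure}
To the best of our knowledge, the following two questions have remained open:
\begin{itemize}
\item Are all ergodic uplink rates also achievable in the downlink, with the same total power and no CSI at the users?
\item What is the downlink capacity region without receiver CSI, at least up to a gap that does not depend on the power or on the fading distribution?
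\end{itemize}
For one user, the formulas of Shannon \cite{shannon} and of Gel'fand and Pinsker \cite{gp} apply, but they involve an unsolved optimization over auxiliary variables. For several users, the general theory provides inner bounds with the same difficulty \cite{marton,steinberg}. The constant-gap results in \cite{hindy} concern the opposite case of informed receivers.

\subsection{Main contribution and related approaches}
Our starting point is the two-timescale method of Miretti, Cavalcante, and Sta\'nczak \cite{source}, developed for uplink resource allocation. It treats beamformers as functions of the CSI, converts the UatF bound into a mean-square error (MSE), and obtains all remaining coefficients from a long-term fixed point. This suits our problem because a long-term MSE is a quantity that an uninformed user can know.

The first expression in \eqref{eq:jensen} is the logarithm of an average MSE, so it is dominated by deep fades. We remove this effect by giving each downlink symbol a variance proportional to the \emph{inverse of the conditional uplink MSE}. A long-term fixed point then turns the uplink MSEs into one deterministic error level per stream, at exactly the uplink power. The entropy of the symbols exceeds that of a Gaussian error at this level by exactly the ergodic uplink rate. The encoder obtains the desired variance by choosing among many codewords for the same message, so the user never needs to know it.

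Several ingredients have precedents. The balancing step follows the pattern of MSE duality \cite{shi}, and inverse MSEs appear as algorithmic weights in \cite{christensen}. Choosing among equivalent codewords underlies \cite{gp,costa} and vector perturbation \cite{hochwald}. We implement this choice with the Poisson functional representation \cite{lielgamal,lianantharam}, which \cite{lielgamal} also uses to relate causal and noncausal CSI. Our converse combines \cite{wss} with a matrix version of the bound on the water-filling gain in \cite{zamir}, and with the high-power allocation in \cite{lee}. The new step is the choice of the symbol distribution, together with the exact duality that it yields.

\subsection{Summary of contributions and organization of the paper}
Section~\ref{sec:problem} introduces the model, Section~\ref{sec:solution} derives the results, and Section~\ref{sec:case} examines their tightness. The appendix contains an outer bound. The main findings are as follows:
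\begin{itemize}
\item With noncausal CSI, the ergodic rates of any linear uplink design are achievable in the downlink with the same beamformers and total power. The CSI may be imperfect and distributed (Proposition~\ref{prop:linear}).
\item With perfect noncausal CSI, the downlink capacity region contains the uplink region and exceeds it by at most $1/e$ nat per user antenna (Proposition~\ref{prop:capacity}). This constant is optimal (Proposition~\ref{prop:sharp}).
\item Causal CSI costs an explicit additional term, which is bounded uniformly in the power for Rician fading (Proposition~\ref{prop:causal}). The noncausal characterization also extends to per-antenna power constraints (Proposition~\ref{prop:antenna}).
\end{itemize}
We do not determine the downlink region exactly at finite power, and our results for imperfect CSI concern achievability only.

\textit{Notation and mathematical preliminaries:}
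Logarithms are natural, rates are in nats, and $\gamma\approx0.577$ is Euler's constant. We write $\E$ and $\Var$ for expectation and variance, $\vec{e}_j$ for the $j$th standard basis vector, and $(\cdot)_+$ for the coordinate-wise positive part. The matrix norm $\|\cdot\|$ is the spectral norm. A unit-mean exponential variable $\epsilon$ satisfies $\E[\log\epsilon]=-\gamma$ and $\Var(\log\epsilon)=\pi^2/6$.

We use two facts about a Poisson process $\Pi$ on $\mathbb{C}^L\times(0,\infty)$ with Lebesgue intensity \cite{kingman}:
\begin{enumerate}[(P1)]
\item For measurable $g\ge0$, $\E[\sum_{(\vec{u},\tau)\in\Pi}g(\vec{u},\tau)]=\int g$.
\item If $\varphi$ is a positive probability density on $\mathbb{C}^L$, then almost surely a unique point of $\Pi$ minimizes $\tau/\varphi(\vec{u})$. At this point, $\vec{u}$ has density $\varphi$, and $\tau/\varphi(\vec{u})$ is an independent unit-mean exponential variable.
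\end{enumerate}
The second fact holds because the points $(\vec{u},\tau/\varphi(\vec{u}))$ form a Poisson process with intensity $\varphi(\vec{u})\,d\vec{u}\,d\tau$.

\section{Problem statement}\label{sec:problem}
An infrastructure with $M$ antennas serves the users in $\set{K}:=\{1,\ldots,K\}$. User $k$ has $N_k$ antennas, and we let $\vec{n}:=(N_1,\ldots,N_K)$ and $N:=\sum_kN_k$. The channel $\vec{H}=[\vec{H}_1,\ldots,\vec{H}_K]\in\mathbb{C}^{M\times N}$ has an arbitrary distribution with $\E[\|\vec{H}\|^2]<\infty$. The uplink and downlink signals are
\begin{equation*}
\vec{y}=\sum_{k\in\set{K}}\vec{H}_k\vec{x}_k+\vec{z},\qquad
\vec{y}_k=\vec{H}_k^\herm\vec{x}+\vec{z}_k,
\end{equation*}
where all noise entries are i.i.d.\ $\CN(0,1)$. The infrastructure has CSI $S$, jointly distributed with $\vec{H}$. The users know only the distributions.

Channel uses are grouped into \emph{frames} of length $L\ge1$. The sequence $(\vec{H}[t],S[t])$ is i.i.d.\ across frames and independent of the noise and the messages. Each of its terms is distributed as $(\vec{H},S)$, with arbitrary dependence within a frame. This covers fast fading, block fading, and frames that span many subcarriers.

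\subsection{Capacity regions}
Each user has an independent, uniformly distributed message. The total power, averaged over time, messages, and CSI, is at most $P>0$. A capacity region is the closure of the set of rate vectors $\vec{R}$ achievable with vanishing error probability.

For $S=\vec{H}$, the uplink capacity region $\Cul(\vec{H},P)$ is the set of $\vec{R}\in\mathbb{R}_+^K$ such that, for all $\set{A}\subseteq\set{K}$,
\begin{equation}\label{eq:mac}
\sum_{k\in\set{A}}R_k\le\E\Big[\log\det\Big(\vec{I}+\sum_{k\in\set{A}}\vec{H}_k\vec{Q}_k\vec{H}_k^\herm\Big)\Big]
\end{equation}
holds for one choice of deterministic $\vec{Q}_k\succeq\vec{0}$ with $\sum_k\tr\vec{Q}_k\le P$ \cite{limits}. This set is compact, and we abbreviate it as $\Cul$.

For the downlink we consider two regions. In $\Cc$, the CSI is \emph{causal}: the input in a frame may depend on the CSI up to and including that frame. In $\Cdl$, the CSI is \emph{noncausal}: the encoder knows it for the whole codeword, as when coding across frequency. Clearly, $\Cc\subseteq\Cdl$. Our objective is to relate both regions to the uplink.

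\subsection{Two-timescale designs and information constraints}
We describe uplink processing at the level of streams. Stream $j\in\{1,\ldots,J\}$ belongs to a user $k(j)$ and has a deterministic vector $\vec{t}_j\in\mathbb{C}^{N_{k(j)}}$ with power $p_j:=\|\vec{t}_j\|^2>0$. Let $\vec{g}_j:=\vec{H}_{k(j)}\vec{t}_j$, $\vec{G}:=[\vec{g}_1,\ldots,\vec{g}_J]$, and $\vec{p}:=(p_1,\ldots,p_J)$.

\begin{definition}\label{def:design}
A \emph{design} consists of streams as above and of the following functions of $S$: beamformers $\vec{V}=[\vec{v}_1,\ldots,\vec{v}_J]$, none of which is almost surely zero; an upper triangular matrix $\vec{B}=[\vec{b}_1,\ldots,\vec{b}_J]$ with unit diagonal; and side information $S_1,\ldots,S_J$. We require that the conditional MSEs
\begin{equation}\label{eq:mse}
m_j:=\E\big[\|\vec{b}_j-\vec{G}^\herm\vec{v}_j\|^2+\|\vec{v}_j\|^2\,\big|\,S_j\big]
\end{equation}
be at most one almost surely. The \emph{ergodic rate} of stream $j$ is $\rho_j:=-\E[\log m_j]$.
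\end{definition}

To interpret \eqref{eq:mse}, let $\vec{y}=\vec{G}\vec{d}+\vec{z}$ with data symbols $\vec{d}\sim\CN(\vec{0},\vec{I})$. Then $m_j$ is the conditional power of $\vec{b}_j^\herm\vec{d}-\vec{v}_j^\herm\vec{y}$, which is the error in estimating $d_j$ from $\vec{y}$ and $d_1,\ldots,d_{j-1}$. Linear processing corresponds to $\vec{B}=\vec{I}$, and other choices describe successive cancellation.

Every vector $\vec{v}$ satisfies $|1-\vec{g}_j^\herm\vec{v}|^2+\|\vec{v}\|^2\ge(1+\|\vec{g}_j\|^2)^{-1}$. Jensen's inequality therefore gives
\begin{equation}\label{eq:bounded}
1\le1/m_j\le1+\E[\|\vec{g}_j\|^2\,|\,S_j].
\end{equation}
In particular, $\rho_j$ and $\sigma_j^2:=\Var(\log m_j)$ are finite.

\begin{remark}
The beamformers may be subject to information constraints in the sense of \cite{team,source}. For example, each access point may compute its rows of $\vec{V}$ from its local part of $S$. Our downlink scheme reuses $\vec{V}$, so it respects such constraints.
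\end{remark}

\section{Problem solution}\label{sec:solution}
We first express ergodic rates through conditional MSEs. We then convert a design into a downlink input distribution, and this distribution into a code. The capacity results follow by choosing suitable designs.

\subsection{Ergodic rates via conditional MSE minimization}
Consider single-antenna users with channels $\vec{h}_k$, one stream each, and $\vec{g}_k=\sqrt{p_k}\vec{h}_k$. For given beamformers, let
\begin{equation*}
a_k:=\E[\vec{g}_k^\herm\vec{v}_k|S_k],\quad
q_k:=\E[\|\vec{G}^\herm\vec{v}_k\|^2+\|\vec{v}_k\|^2|S_k],
\end{equation*}
and assume $\E[q_k]<\infty$. The signal-to-interference-plus-noise ratio of a decoder that knows $S_k$ is
\begin{equation}\label{eq:sinr}
\mathsf{SINR}_k:=|a_k|^2/(q_k-|a_k|^2),
\end{equation}
with the convention $0/0=0$. The standard uplink rate is $\E[\log(1+\mathsf{SINR}_k)]$ \cite{marzetta,bjornson}. It is the UatF bound if $S_k$ is constant, and the ergodic rate with coherent decoding if $S_k=S=\vec{H}$. The following statement is a conditional form of the identity behind \cite[Proposition~5]{source}.

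\begin{proposition}\label{prop:mse}
Let $\beta_k:=a_k^*/q_k$. With $\vec{b}_k=\vec{e}_k$, the beamformer $\beta_k\vec{v}_k$ has conditional MSE $m_k=(1+\mathsf{SINR}_k)^{-1}$. No other scaling that depends only on $S_k$ gives a smaller value.
\end{proposition}
\begin{proof}
The conditional MSE of $\beta\vec{v}_k$ is $1-2\,\mathrm{Re}(\beta a_k)+|\beta|^2q_k$. Its minimum is attained at $\beta_k$ and equals $1-|a_k|^2/q_k$.
\end{proof}

\subsection{MSE balancing via a long-term fixed point}
Fix an arbitrary design. Define the deterministic matrix $\vec{A}$ and vector $\vec{c}$ by
\begin{equation}\label{eq:A}
A_{ij}:=\E\left[\frac{|B_{ij}-\vec{g}_i^\herm\vec{v}_j|^2}{m_j}\right],\quad
c_j:=\E\left[\frac{\|\vec{v}_j\|^2}{m_j}\right],
\end{equation}
and let $T(\vec{w}):=\vec{A}\vec{w}+\vec{p}$ for $\vec{w}\in\mathbb{R}_+^J$. This positive affine mapping is a standard interference mapping \cite{yates}.

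\begin{proposition}\label{prop:balance}
Each of the following holds:
\begin{enumerate}[(i)]
\item The mapping $T$ has a unique fixed point $\vec{w}$. Its entries are positive, and the iterates of $T$ converge to it geometrically.
\item Let $\omega_1,\ldots,\omega_J$ be i.i.d.\ $\CN(0,1)$ and independent of $(\vec{H},S)$ and of the noise. Set
\begin{equation}\label{eq:input}
\xi_j:=\sqrt{w_j/m_j}\,\omega_j,\quad
\vec{x}:=\vec{V}\boldsymbol{\xi},\quad
\vec{u}:=\vec{B}\boldsymbol{\xi},
\end{equation}
and $r_j:=\vec{t}_j^\herm\vec{y}_{k(j)}$. Then
\begin{equation*}
\E[\|\vec{x}\|^2]=\|\vec{p}\|_1,\qquad
(\forall j)~\E[|u_j-r_j|^2]=w_j.
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
Since $m_j$ is a function of $S_j$, conditioning on $S_j$ in \eqref{eq:A} and using \eqref{eq:mse} gives
\begin{equation}\label{eq:columns}
(\forall j)\quad c_j+\sum_iA_{ij}=1.
\end{equation}
Each $c_j$ is positive, so $T$ is a contraction in the $\ell_1$ norm. Its fixed point satisfies $\vec{w}\ge\vec{p}$, which proves (i).

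For (ii), we average first over the $\omega_j$. By \eqref{eq:columns},
\begin{equation*}
\E[\|\vec{x}\|^2]=\vec{c}^{\mathsf{T}}\vec{w}
=\vec{1}^{\mathsf{T}}(\vec{I}-\vec{A})\vec{w}=\vec{1}^{\mathsf{T}}\vec{p}.
\end{equation*}
Furthermore, $u_i-r_i=\sum_j(B_{ij}-\vec{g}_i^\herm\vec{v}_j)\xi_j-\vec{t}_i^\herm\vec{z}_{k(i)}$. Given $(\vec{H},S)$, these terms are independent and have zero mean. Hence $\E[|u_i-r_i|^2]=\sum_jA_{ij}w_j+p_i=w_i$.
\end{proof}

The estimate $r_j$ uses no CSI. Given $S$ and $\xi_{j+1},\ldots,\xi_J$, the symbol $u_j$ is Gaussian with variance $w_j/m_j$. Its conditional differential entropy is therefore $\log(\pi ew_j)+\rho_j$, whereas a Gaussian error of power $w_j$ has entropy $\log(\pi ew_j)$. The next section shows that the difference $\rho_j$ is an achievable rate.

\subsection{Proposed scheme}
We code over $F$ frames, that is, $n=FL$ channel uses. For each stream $j$, message $a$ of that stream, and frame $f$, the codebook contains an independent Poisson process $\Pi_{j,a,f}$ on $\mathbb{C}^L\times(0,\infty)$ with Lebesgue intensity. Within a frame, $t$ runs from $1$ to $L$, and $\vec{u}_j,\vec{r}_j\in\mathbb{C}^L$ collect the values $u_j[t]$ and $r_j[t]$. The encoder operates as follows.

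\begin{center}
\begin{tabular}{|c|}
\hline
\textbf{Algorithm 1} for sending $W_1,\ldots,W_J$\\
\hline
\begin{minipage}{0.88\linewidth}
\smallskip
\begin{algorithmic}[1]
\Require a design and the fixed point $\vec{w}$ of $T$
\For{each frame $f$}
\For{$j=J,\ldots,1$}
\State $o_j[t]\gets\sum_{i>j}B_{ji}[t]\xi_i[t]$
\State $\varphi_j\gets$ density of $\bigotimes_t\CN\big(o_j[t],\frac{w_j}{m_j[t]}\big)$
\State $(\vec{u}_j,\tau_j)\gets\arg\min_{\Pi_{j,W_j,f}}\tau/\varphi_j(\vec{u})$
\State $\xi_j[t]\gets u_j[t]-o_j[t]$
\EndFor
\State transmit $\vec{x}[t]=\vec{V}[t]\boldsymbol{\xi}[t]$
\EndFor
\end{algorithmic}
\smallskip
\end{minipage}\\
\hline
\end{tabular}
\end{center}

Its rate loss is governed by
\begin{equation}\label{eq:delta}
\begin{aligned}
s_j^2&:=\frac{\pi^2}{6}+L+\Var\Big(\sum_{t=1}^L\log m_j[t]\Big),\\
\Delta_j&:=\frac1L\Big(\frac12\log(2\pi es_j^2)-\gamma\Big).
\end{aligned}
\end{equation}
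Since $s_j^2\le2.65L^2(1+\sigma_j)^2$ and $2\pi e^{1-2\gamma}<5.4$, we have
\begin{equation}\label{eq:deltabound}
\Delta_j\le L^{-1}\log\big(4L(1+\sigma_j)\big).
\end{equation}

\begin{proposition}\label{prop:code}
For every design, the following stream rates are achievable in the downlink with total power $\|\vec{p}\|_1$ and no CSI at the users:
\begin{enumerate}[(i)]
\item $(\rho_j-\Delta_j)_+$ with causal CSI;
\item $\rho_j$ with noncausal CSI.
\end{enumerate}
\end{proposition}
\begin{proof}
We condition on the transmitted messages and average over the codebook.

\emph{Distribution of the input.} The process $\Pi_{j,W_j,f}$ is independent of the channel, the CSI, the noise, and all earlier selections. We apply (P2) for $j=J,\ldots,1$. The normalized symbols $\omega_j[t]:=\xi_j[t]\sqrt{m_j[t]/w_j}$ are then $\CN(0,1)$, and the ratios $\epsilon_j:=\tau_j/\varphi_j(\vec{u}_j)$ are unit-mean exponential. All these variables are mutually independent, and independent of the channel, the CSI, and the noise. Hence each channel use follows \eqref{eq:input}, and the frames are i.i.d. Moreover,
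\begin{equation*}
\log\tau_j=\log\epsilon_j-\sum_{t=1}^L\Big(\log\frac{\pi w_j}{m_j[t]}+|\omega_j[t]|^2\Big)
\end{equation*}
has mean $\nu_j:=-\gamma-L\log(\pi ew_j)-L\rho_j$ and variance $s_j^2$.

\emph{Decoder.} Let $\lambda_j$ be the density of a variable whose logarithm is $\mathcal{N}(\nu_j,s_j^2)$. It depends only on statistics, and
\begin{equation}\label{eq:lambda}
\E[\log\lambda_j(\tau_j)]=-\nu_j-\tfrac12\log(2\pi es_j^2).
\end{equation}
In frame $f$, the user gives message $a$ of stream $j$ the score
\begin{equation*}
Z_{a,f}:=\sum_{(\vec{u},\tau)\in\Pi_{j,a,f}}
\frac{e^{-\|\vec{u}-\vec{r}_j\|^2/w_j}}{(\pi w_j)^L}\,\lambda_j(\tau).
\end{equation*}
A stream with $\rho_j\le\Delta_j$ has a single message and needs no decoding. Otherwise, choose $0<R_j<\theta_j<\rho_j-\Delta_j$ and use $\lfloor e^{nR_j}\rfloor$ messages. The user outputs $a$ if it is the only message with $\prod_fZ_{a,f}\ge e^{n\theta_j}$.

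\emph{Error probability.} The processes of a message $a\ne W_j$ are independent of the received sequence. Given this sequence, the scores $Z_{a,1},\ldots,Z_{a,F}$ are independent and have unit mean by (P1). By Markov's inequality and the union bound, some incorrect message passes the test with probability at most $e^{n(R_j-\theta_j)}$.

For $a=W_j$, keeping only the selected point gives
\begin{equation*}
\log Z_{a,f}\ge-L\log(\pi w_j)-\frac{\|\vec{u}_j-\vec{r}_j\|^2}{w_j}+\log\lambda_j(\tau_j).
\end{equation*}
The right-hand side is integrable and i.i.d.\ across frames. By Proposition~\ref{prop:balance}(ii) and \eqref{eq:lambda}, its mean is
\begin{equation*}
-L\log(\pi ew_j)-\nu_j-\tfrac12\log(2\pi es_j^2)=L(\rho_j-\Delta_j).
\end{equation*}
By the law of large numbers, the correct message passes with probability tending to one as $F\to\infty$.

\emph{Power.} The time-averaged power of each antenna converges in $L^1$ to its mean under \eqref{eq:input}. Conditionally on the codebook, the error probability and the deviations of the average antenna powers from these means thus tend to zero in probability. We can therefore fix deterministic codebooks for which all of them vanish. The means sum to $\|\vec{p}\|_1$, and appending a vanishing fraction of silent frames meets the power constraint. This proves (i).

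With noncausal CSI, we may treat $D$ consecutive frames as one frame of length $DL$. By independence, $s_j^2=O(D)$ for the merged frame, so its loss \eqref{eq:delta} tends to zero as $D\to\infty$. This proves (ii).
\end{proof}

The first consequence is an ergodic duality for linear beamforming.

\begin{proposition}\label{prop:linear}
In the setting of \eqref{eq:sinr}, assume that no $\mathsf{SINR}_k$ is almost surely zero. With noncausal CSI, the uplink rates $\E[\log(1+\mathsf{SINR}_k)]$ are simultaneously achievable in the downlink with total power $\|\vec{p}\|_1$ and no CSI at the users. The input has the form $\sum_k\vec{v}_kd_k$, where the sequence $d_k$ depends only on the message of user $k$ and on the sequence $S_k$. With causal CSI, user $k$ loses at most $\Delta_k$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:mse}, the beamformers $\beta_k\vec{v}_k$ and $\vec{B}=\vec{I}$ form a design with $\rho_k=\E[\log(1+\mathsf{SINR}_k)]$. We apply Proposition~\ref{prop:code} and set $d_k=\beta_k\xi_k$. All offsets $o_k[t]$ are zero, so the users are encoded separately.
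\end{proof}

\begin{remark}
For constant $S_k$, the noncausal statement recovers the known passage from the UatF bound to the hardening bound. In general, it shows that side information at an uplink decoder can be moved to the corresponding downlink encoder without rate loss. Long-term uplink power control solutions, such as those in \cite{source} and their extension beyond the UatF bound in \cite{beyond}, thus carry over to the downlink whenever the encoders have this side information.
\end{remark}

\subsection{Downlink capacity region}
From now on, we assume $S=\vec{H}$. The next proposition is our main result.

\begin{proposition}\label{prop:capacity}
Each of the following holds:
\begin{enumerate}[(i)]
\item $\Cul\subseteq\Cdl$.
\item If $\vec{R}\in\Cdl$, then $(\vec{R}-\vec{n}/e)_+\in\Cul$.
\item Let $\mu_1\ge\cdots\ge\mu_K>0$ and $\alpha:=P/\sum_k\mu_kN_k$. Then
\begin{multline*}
0\le\max_{\vec{R}\in\Cdl}\boldsymbol{\mu}^{\mathsf{T}}\vec{R}
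-\max_{\vec{R}\in\Cul}\boldsymbol{\mu}^{\mathsf{T}}\vec{R}\\
\le\mu_1\E\big[\tr(\vec{I}+\alpha\mu_K\vec{H}^\herm\vec{H})^{-1}\big].
\end{multline*}
If $\vec{H}$ has full column rank almost surely, this gap vanishes as $P\to\infty$.
\end{enumerate}
Statements (ii) and (iii) remain true if all users are given $\vec{H}$.
\end{proposition}
\begin{proof}
(i) Fix the matrices $\vec{Q}_k$ and denote the right-hand side of \eqref{eq:mac} by $\phi(\set{A})$. These constraints define a polymatroid. Each of its points is dominated by a convex combination of the successive decoding vertices \cite{tsehanly}. By time sharing and relabeling, it suffices to achieve
\begin{equation}\label{eq:vertex}
R_k=\phi(\{k,\ldots,K\})-\phi(\{k+1,\ldots,K\}).
\end{equation}
Write $\vec{Q}_k=\sum_{j:k(j)=k}\vec{t}_j\vec{t}_j^\herm$ with at most $N_k$ terms, list the streams by increasing user index, and discard those with $\vec{g}_j=\vec{0}$ almost surely. Let $\vec{C}_j:=\vec{I}+\sum_{i\ge j}\vec{g}_i\vec{g}_i^\herm$, and choose
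\begin{equation*}
\vec{v}_j=\vec{C}_j^{-1}\vec{g}_j,\quad
B_{ij}=\vec{g}_i^\herm\vec{v}_j~(i<j),\quad S_j=\vec{H}.
\end{equation*}
Substitution in \eqref{eq:mse} and the matrix determinant lemma give
\begin{equation}\label{eq:ratio}
m_j=1-\vec{g}_j^\herm\vec{C}_j^{-1}\vec{g}_j=\frac{\det\vec{C}_{j+1}}{\det\vec{C}_j}.
\end{equation}
This is a design with $\|\vec{p}\|_1\le P$, and the rates $\rho_j$ of the streams of user $k$ telescope to \eqref{eq:vertex}. Proposition~\ref{prop:code}(ii) applies.

(ii) Fix $\varepsilon>0$, and take the random matrices $\vec{Q}_k$ from Proposition~\ref{prop:outer} in the appendix, which allows informed users. Let $\bar{\vec{Q}}_k:=\E[\vec{Q}_k]$. Almost surely, $\vec{Q}_k$ vanishes on the kernel of $\bar{\vec{Q}}_k$. We can therefore write $\vec{Q}_k=\bar{\vec{Q}}_k^{1/2}\vec{X}_k\bar{\vec{Q}}_k^{1/2}$ with $\vec{X}_k\succeq\vec{0}$ and $\E[\tr\vec{X}_k]\le N_k$.

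Let $\vec{Y}_k$ be obtained from $\vec{X}_k$ by replacing each eigenvalue $x$ with $\max\{x,1\}$. Since $\log\max\{x,1\}\le x/e$, we have $\E[\log\det\vec{Y}_k]\le N_k/e$. For $\set{A}\subseteq\set{K}$, set $\vec{F}:=[\vec{H}_k\bar{\vec{Q}}_k^{1/2}]_{k\in\set{A}}$, and let $\vec{X}$ and $\vec{Y}$ be the corresponding block-diagonal matrices. From $\vec{Y}\succeq\vec{X}$ and $\vec{Y}\succeq\vec{I}$, we obtain
\begin{align*}
\det(\vec{I}+\vec{F}\vec{X}\vec{F}^\herm)
&\le\det(\vec{Y})\det(\vec{Y}^{-1}+\vec{F}^\herm\vec{F})\\
&\le\det(\vec{Y})\det(\vec{I}+\vec{F}\vec{F}^\herm).
\end{align*}
Thus $\sum_{k\in\set{A}}(R_k-\varepsilon-N_k/e)\le\bar\phi(\set{A})$, where $\bar\phi$ is the right-hand side of \eqref{eq:mac} for the matrices $\bar{\vec{Q}}_k$. We apply this inequality to the subset of $\set{A}$ with positive summands and use the monotonicity of $\bar\phi$. It follows that $(\vec{R}-\varepsilon\vec{1}-\vec{n}/e)_+\in\Cul$. Since $\Cul$ is closed, we can let $\varepsilon\to0$.

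(iii) The lower bound follows from (i). For the upper bound, take $\vec{Q}_k$ as in (ii). Let $\delta_k:=\mu_k-\mu_{k+1}$ with $\mu_{K+1}:=0$, and define
\begin{gather*}
\vec{F}_k:=[\sqrt{\alpha\mu_i}\,\vec{H}_i]_{i\le k},\quad
\vec{D}_k:=\diag\big(\vec{Q}_i/(\alpha\mu_i)\big)_{i\le k},\\
\vec{E}_k:=(\vec{I}+\vec{F}_k^\herm\vec{F}_k)^{-1}.
\end{gather*}
Summing the constraints for $\set{A}=\{1,\ldots,k\}$ with weights $\delta_k$ gives
\begin{equation*}
\boldsymbol{\mu}^{\mathsf{T}}(\vec{R}-\varepsilon\vec{1})
\le\sum_k\delta_k\E[\log\det(\vec{I}+\vec{F}_k\vec{D}_k\vec{F}_k^\herm)].
\end{equation*}
By concavity of the log-determinant,
\begin{multline*}
\log\det(\vec{I}+\vec{F}_k\vec{D}_k\vec{F}_k^\herm)-\log\det(\vec{I}+\vec{F}_k\vec{F}_k^\herm)\\
\le\tr\big((\vec{I}-\vec{E}_k)(\vec{D}_k-\vec{I})\big)
\le\tr(\vec{D}_k-\vec{I})+\tr\vec{E}_k.
\end{multline*}
We bound the three resulting sums. First, the sum $\sum_k\delta_k\E[\log\det(\vec{I}+\vec{F}_k\vec{F}_k^\herm)]$ is the weighted rate of a vertex of \eqref{eq:mac} with covariances $\alpha\mu_i\vec{I}$, whose total power is $P$. Second,
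\begin{equation*}
\sum_k\delta_k\E[\tr(\vec{D}_k-\vec{I})]
=\sum_i\Big(\frac{\E[\tr\vec{Q}_i]}{\alpha}-\mu_iN_i\Big)\le0.
\end{equation*}
Third, $\tr\vec{E}_k\le\tr\vec{E}_K\le\tr(\vec{I}+\alpha\mu_K\vec{H}^\herm\vec{H})^{-1}$. Here, the first inequality holds because the inverse of a principal block of a positive definite matrix is dominated by the same block of its inverse. The second follows from $\vec{F}_K\vec{F}_K^\herm\succeq\alpha\mu_K\vec{H}\vec{H}^\herm$. Using $\sum_k\delta_k=\mu_1$ and letting $\varepsilon\to0$ proves the bound. The limit follows by dominated convergence.
\end{proof}

\begin{remark}
Combining (i) and (ii) shows that, once the transmitter knows the channel noncausally, giving the same knowledge to the users for free adds at most $0.531$ bit per user antenna. This requires neither channel hardening nor a long coherence time.
\end{remark}

We next turn to causal CSI. The outer bound in Proposition~\ref{prop:capacity}(ii) still applies, and the following statement complements it.

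\begin{proposition}\label{prop:causal}
Let $\Delta:=L^{-1}\log(4L(1+\sigma))$. Then $\vec{R}\in\Cul$ implies $(\vec{R}-\Delta\vec{n})_+\in\Cc$ in each of the following cases:
\begin{enumerate}[(i)]
\item The fading is arbitrary, and $\sigma^2=\E[\log^2(1+P\|\vec{H}\|^2)]$.
\item The entries of $\vec{H}$ are jointly Gaussian, with any mean and covariance, and $\sigma=C\min\{M,N\}^{3/2}$ for an absolute constant $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
We repeat the proof of Proposition~\ref{prop:capacity}(i) using Proposition~\ref{prop:code}(i). User $k$ has at most $N_k$ streams. By \eqref{eq:deltabound}, it suffices to show $\sigma_j\le\sigma$ for the MSEs in \eqref{eq:ratio}. In case (i), this follows from \eqref{eq:bounded}.

In case (ii), the Cauchy--Binet formula shows that $\psi:=\det\vec{C}_j$ is a positive polynomial of degree at most $d:=2\min\{M,N\}$ in a real standard Gaussian vector. For such a polynomial, the Carbery--Wright inequality \cite{carbery} states that
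\begin{equation*}
(\forall\eta>0)\quad\Pr(\psi\le\eta\E[\psi])\le C_0d\,\eta^{1/d},
\end{equation*}
where $C_0$ is absolute. Together with Markov's inequality, this gives $\Pr(|\log(\psi/\E[\psi])|>s)\le e^{-s}+C_0de^{-s/d}$. Integrating against $2s\,ds$ yields $\Var(\log\psi)\le2+2C_0d^3$. By \eqref{eq:ratio}, we conclude that $\sigma_j\le2\sqrt{2+2C_0d^3}$.
\end{proof}

Finally, distributed infrastructures call for separate power budgets.

\begin{proposition}\label{prop:antenna}
Suppose that antenna $i$ has average power budget $P_i>0$, and let $\vec{P}:=(P_1,\ldots,P_M)$. Then Proposition~\ref{prop:capacity}(i)--(ii) holds with $\Cul$ replaced by
\begin{equation*}
\bigcap_{\boldsymbol{\kappa}>\vec{0}}\Cul\big(\diag(\boldsymbol{\kappa})^{-1/2}\vec{H},\,\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}\big).
\end{equation*}
\end{proposition}
\begin{proof}
Sending $\vec{x}$ over $\vec{H}$ is equivalent to sending $\diag(\boldsymbol{\kappa})^{1/2}\vec{x}$ over the scaled channel. The latter input has power at most $\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}$, which gives the outer bound.

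Now let $\vec{R}$ belong to the intersection. Let $\set{P}\subseteq\mathbb{R}_+^M$ contain each $\vec{P}'$ for which some finite time sharing of designs, for any scaled channels, has ergodic rates at least $\vec{R}$ and physical antenna powers at most $\vec{P}'$. This set is convex and closed under increasing coordinates. By the proof of Proposition~\ref{prop:capacity}(i), for every $\boldsymbol{\kappa}>\vec{0}$ it contains a point with $\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}'\le\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}$.

If $\vec{P}$ were outside the closure of $\set{P}$, some $\boldsymbol{\kappa}\ge\vec{0}$ would satisfy $\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}<\inf_{\set{P}}\boldsymbol{\kappa}^{\mathsf{T}}\vec{P}'$. Slightly increasing all entries of $\boldsymbol{\kappa}$ preserves this inequality, which is a contradiction. Hence $(1+\varepsilon)\vec{P}\in\set{P}$ for every $\varepsilon>0$. The proof of Proposition~\ref{prop:code} controls the power of each antenna, so adding silent frames achieves $\vec{R}/(1+\varepsilon)$ within the budgets. We then let $\varepsilon\to0$.
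\end{proof}

\section{Analytical case study}\label{sec:case}
We evaluate the results on two models with $L=1$. Since the channel changes at every use, the users cannot learn it from pilots.

\subsection{Comparison of schemes under Rayleigh fading}
Let $M=N=1$ and $h\sim\CN(0,1)$. For a precoder $v(h)$ of average power $P$, the hardening bound equals the UatF bound with combiner $v$ and power $P$. By \cite[Proposition~5]{source}, its optimal value is the negative logarithm of the minimum average MSE, which is the first expression in \eqref{eq:jensen}. Since $\int_0^\infty e^{-x}(1+Px)^{-1}dx=(\log P+O(1))/P$, this value is
\begin{equation*}
\log P-\log\log P+o(1).
\end{equation*}
In contrast, Proposition~\ref{prop:capacity}(iii) shows that the capacity with noncausal CSI is
\begin{equation*}
\log P-\gamma+o(1),
\end{equation*}
the same as if the receiver also knew $h$.

For causal CSI, note that $x\mapsto\log(1+Pe^x)$ is $1$-Lipschitz. Hence $\sigma_1^2\le\Var(\log|h|^2)=\pi^2/6$, and \eqref{eq:delta} gives $\Delta_1<1.58$ nat at every power. Under either CSI assumption, the gain over the best hardening bound is therefore unbounded.

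\subsection{Comparison of uplink and downlink under blockage}
The inclusion in Proposition~\ref{prop:capacity}(i) is an equality for deterministic channels \cite{wss}. Random blockage gives the opposite extreme.

\begin{proposition}\label{prop:sharp}
For every $K$ and $\vec{n}$, the constant $1/e$ in Proposition~\ref{prop:capacity}(ii) cannot be reduced, even if $\Cdl$ is replaced by $\Cc$.
\end{proposition}
\begin{proof}
Let $M=N$, and let $\vec{H}$ be diagonal with i.i.d.\ entries that equal one with probability $1/e$ and zero otherwise. By Hadamard's inequality and concavity, the uplink sum capacity is $(N/e)\log(1+P/N)$.

On each downlink subchannel, with gain $h$, we send $x=hd$ with $d\sim\CN(0,eP/N)$. This input is causal and has average power $P/N$. The memoryless channel from $d$ to the output $y$ supports the rate
\begin{align*}
I(d;y)&\ge I(d;y|h)-H(h|y)\\
&=e^{-1}\log(1+eP/N)-H(h|y).
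\end{align*}
The test $|y|>P^{1/4}$ recovers $h$ with error probability tending to zero as $P\to\infty$, so the conditional entropy $H(h|y)$ vanishes by Fano's inequality. The downlink sum capacity thus exceeds the uplink sum capacity by at least $N/e-o(1)$.
\end{proof}

\section{Conclusion and future directions}
We have shown that uplink-downlink duality extends to fading channels known only to the infrastructure. With noncausal CSI, the downlink achieves every rate vector in the uplink capacity region, and its largest possible advantage is exactly $1/e$ nat per user antenna. The link between the two directions is the MSE formulation of \cite{source}, applied conditionally on the CSI and combined with symbols of fading-dependent variance. The exact downlink region at finite power remains open, as does a converse for imperfect CSI. We also do not know whether the loss due to causality can be bounded independently of the fading distribution. Finally, Algorithm~1 relies on unstructured random codebooks, and an efficient implementation with lattice or polar codes would be of practical interest.

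\appendix[Outer bound with informed users]
We use the following result \cite{wss,vjg}. For a deterministic channel $\vec{H}$ known to all nodes, the downlink capacity region with total power $P$ equals $\Cul(\vec{H},P)$. The extension to fading below is standard, and we include it for completeness.

\begin{proposition}\label{prop:outer}
Let $\vec{R}$ belong to the downlink capacity region when all nodes know the channel noncausally, and let $\varepsilon>0$. Then there exist random matrices $\vec{Q}_k\succeq\vec{0}$, jointly distributed with $\vec{H}$, such that $\sum_k\E[\tr\vec{Q}_k]\le P$ and, for all $\set{A}\subseteq\set{K}$,
\begin{equation*}
\sum_{k\in\set{A}}(R_k-\varepsilon)\le
\E\Big[\log\det\Big(\vec{I}+\sum_{k\in\set{A}}\vec{H}_k\vec{Q}_k\vec{H}_k^\herm\Big)\Big].
\end{equation*}
\end{proposition}
\begin{proof}
Consider a code of length $n$ with user messages $W_k$. For a realization $\mathsf{h}$ of the channel sequence, let $I_k(\mathsf{h})$ be the conditional mutual information between $W_k$ and the output sequence of user $k$, and let $P(\mathsf{h})$ be the conditional mean energy. Then $\E[P(\mathsf{h})]\le nP$. By Fano's inequality, we can choose the code so that $n(R_k-\varepsilon)\le\E[I_k(\mathsf{h})]$ for all $k$.

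For fixed $\mathsf{h}$, the $n$ channel uses form one use of a deterministic broadcast channel with matrices $\tilde{\vec{H}}_k:=\diag(\vec{H}_k[1],\ldots,\vec{H}_k[n])$. On this channel, the rates $I_k(\mathsf{h})$ are simultaneously achievable with power $P(\mathsf{h})$. Indeed, we can use independent random codebooks with letters distributed as $W_k$, map the letters to inputs through the given encoder, and treat interference as noise.

The quoted result therefore provides matrices $\tilde{\vec{Q}}_k\succeq\vec{0}$, of total trace at most $P(\mathsf{h})$, such that
\begin{align*}
\sum_{k\in\set{A}}I_k(\mathsf{h})
&\le\log\det\Big(\vec{I}+\sum_{k\in\set{A}}\tilde{\vec{H}}_k\tilde{\vec{Q}}_k\tilde{\vec{H}}_k^\herm\Big)\\
&\le\sum_{t=1}^n\log\det\Big(\vec{I}+\sum_{k\in\set{A}}\vec{H}_k[t]\vec{Q}_k[t]\vec{H}_k[t]^\herm\Big).
\end{align*}
Here $\vec{Q}_k[t]$ is the $t$th diagonal block of $\tilde{\vec{Q}}_k$, and the second step is Fischer's inequality. The admissible matrices form a nonempty compact set defined by inequalities that are continuous in the matrices and measurable in $\mathsf{h}$, so they can be selected measurably. We conclude by averaging over $\mathsf{h}$ and taking $(\vec{H},\vec{Q}_k):=(\vec{H}[t],\vec{Q}_k[t])$ for an independent uniform index $t$.
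\end{proof}

\end{document}
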